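\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\WRA}{\widetilde{\mathcal{R}}_A}

\title{Measurable conjugacy of topological Markov shifts and Ruelle algebras}
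\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the shift automorphisms of the von Neumann algebras obtained by completing the Ruelle algebras of mixing topological Markov shifts in Markov states. For the asymptotic algebra, the entropy and Krieger's group $\Delta$ form a complete conjugacy invariant. For the extended Ruelle algebra with its torus action, the coset $c\Delta$ has to be added. The isomorphisms can be chosen to preserve the Cartan subalgebras. It follows that the automorphism of the hyperfinite $\mathrm{II}_1$ factor defined by any nontrivial mixing Smale space is a Connes--St\o rmer Bernoulli shift. We also classify mixing Markov chains up to Schmidt's hyperbolic structure preserving isomorphisms. Here a complete invariant consists of $\Delta$, $c\Delta$, and the mean and covariance of the weight cocycle.
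\end{abstract}

\section{Introduction}

D.~Ruelle \cite{Ru2} and I.~Putnam \cite{Pu} attached operator algebras to a Smale space by means of its stable, unstable and asymptotic equivalence relations. For the two-sided topological Markov shift $(\bar X_A,\bar\sigma_A)$ of a matrix $A$ with entries in $\{0,1\}$, these relations are
\begin{gather*}
G_A^s=\{(x,z)\mid x_n=z_n \text{ for } n\gg0\},\qquad
G_A^u=\{(x,z)\mid x_n=z_n \text{ for } n\ll0\},\\
G_A^a=G_A^s\cap G_A^u .
\end{gather*}
The crossed product $\mathcal R_A=C^*(G_A^a)\rtimes\Z$ is the asymptotic Ruelle algebra. K.~Matsumoto \cite{Ma1} enlarged it to the $C^*$-algebra $\WRA$ of the groupoid
\[
G_A^{s,u}\rtimes\Z^2=\{(x,p,q,z)\mid(\bar\sigma_A^p(x),z)\in G_A^s,\ (\bar\sigma_A^q(x),z)\in G_A^u\}.
\]
The cocycle $c_A(x,p,q,z)=(p,q)$ defines an action $\gamma^A$ of $\T^2$ on $\WRA$, and the shift defines a unitary $U_A\in\WRA$. Matsumoto proved in \cite{Ma2} that $\WRA$, with $\gamma^A$ and $C(\bar X_A)$, determines the shift up to topological conjugacy. He also showed that for aperiodic $A$ the only KMS state of the diagonal action comes from the Parry measure. In this paper we determine what remains of the shift when the algebras are completed in this state, or in the state given by any other Markov measure.

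Let $A$ be aperiodic of size at least two, and let $P$ be a stochastic matrix with the same zero entries as $A$. We write $\mu_P$ for its Markov measure and $h(P)$ for its entropy. Let $M_P$ and $\widetilde M_P$ be the weak closures of $C^*(G_A^a)$ and $\WRA$ in the GNS representations given by $\mu_P$. Both contain $L^\infty(\bar X_A,\mu_P)$ as a Cartan subalgebra. The algebra $M_P$ is the fixed point algebra of $\gamma^A$ on $\widetilde M_P$, and $U_A$ implements the shift automorphism $\theta_P$ of $M_P$. We let $(B,Q)$ be a second pair of the same kind.

For the Parry measure, $M_P$ is the hyperfinite $\mathrm{II}_1$ factor, and all the automorphisms $\theta_P$ are outer conjugate by Connes's theorem \cite{Co}. The question is therefore one of conjugacy. On the Cartan subalgebras alone, it is answered by the theorem of Friedman and Ornstein \cite{FO} that entropy classifies mixing Markov chains. Connes and St\o rmer \cite{CS} extended entropy to automorphisms of $\mathrm{II}_1$ factors and introduced noncommutative Bernoulli shifts. R.~Nicoara and S.~Popa \cite{NP} have recently shown that entropy classifies these Bernoulli shifts. We prove the corresponding theorem for Markov shifts, including those for which $M_P$ is of type III.

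The \emph{weight} of a path is the product of its transition probabilities. Let $\Lambda_P$ be the subgroup of $\Z\times\R_{>0}$ generated by the pairs (length, weight) of closed paths. Then
\[
\Delta_P=\{w\mid(0,w)\in\Lambda_P\},\qquad c_P\Delta_P=\{w\mid(1,w)\in\Lambda_P\}
\]
are the group of W.~Krieger \cite{Kr} and the coset of W.~Parry and K.~Schmidt \cite{PS}. Together they determine $\Lambda_P$. Statements about equivalence relations are understood modulo null sets.

\begin{theorem}[Theorem \ref{thm:vN}]\label{thm:1}
The following four conditions are equivalent.
\begin{enumerate}
\item $h(P)=h(Q)$ and $\Delta_P=\Delta_Q$.
\item There is a measure preserving conjugacy from $(\bar X_A,\mu_P)$ to $(\bar X_B,\mu_Q)$ which carries $G_A^a$ onto $G_B^a$.
\item There is an isomorphism $\Phi:M_P\to M_Q$ with $\Phi\circ\theta_P=\theta_Q\circ\Phi$ and $\Phi(L^\infty(\bar X_A))=L^\infty(\bar X_B)$.
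\item There is an isomorphism $\Phi:M_P\to M_Q$ with $\Phi\circ\theta_P=\theta_Q\circ\Phi$.
\end{enumerate}
\end{theorem}

The extended Ruelle algebra retains exactly one more invariant, the coset $c_P\Delta_P$.

\begin{theorem}[Theorem \ref{thm:vN}]\label{thm:2}
The following four conditions are equivalent.
\begin{enumerate}
\item $h(P)=h(Q)$ and $\Lambda_P=\Lambda_Q$.
\item There is a measure preserving conjugacy $\psi$ from $(\bar X_A,\mu_P)$ to $(\bar X_B,\mu_Q)$ such that $(x,p,q,z)\mapsto(\psi(x),p,q,\psi(z))$ is an isomorphism from $G_A^{s,u}\rtimes\Z^2$ onto $G_B^{s,u}\rtimes\Z^2$.
\item There is an isomorphism $\Phi:\widetilde M_P\to\widetilde M_Q$ with $\Phi\circ\gamma^A=\gamma^B\circ\Phi$, $\Phi(U_A)=U_B$ and $\Phi(L^\infty(\bar X_A))=L^\infty(\bar X_B)$.
\item There is an isomorphism $\Phi:\widetilde M_P\to\widetilde M_Q$ with $\Phi\circ\gamma^A=\gamma^B\circ\Phi$ and $\Phi(U_A)=U_B$.
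\end{enumerate}
\end{theorem}

Both theorems are cases of Theorem \ref{thm:main}, which treats the subgroupoids given by all subgroups of $\Lambda_P$. The trivial subgroup leads to the following result. It applies, for example, to every hyperbolic toral automorphism.

\begin{theorem}[Theorem \ref{thm:smale}]\label{thm:3}
Let $(X,\phi)$ be a mixing Smale space with more than one point. Complete its asymptotic $C^*$-algebra in the trace given by the measure of maximal entropy. The automorphism induced by $\phi$ is then conjugate to a Connes--St\o rmer Bernoulli shift of entropy $h_{\mathrm{top}}(\phi)$, by an isomorphism which preserves the Cartan subalgebras.
\end{theorem}

We finally ask that $G_A^s$ and $G_A^u$ be preserved separately. Schmidt \cite{Sc2,Sc3} called such conjugacies \emph{hyperbolic structure preserving}. He studied their invariants through the information cocycle, but we know of no earlier complete invariant. For a homomorphism of abstract groups $\chi:\R_{>0}\to\R$, let $\mathsf m_P(\chi)$ and $\mathsf v_P(\chi)$ be the mean and the asymptotic variance of the function $\chi(P(x_0,x_1))$. They depend only on the restriction of $\chi$ to the finitely generated group of weights of closed paths, so they amount to a vector and a covariance matrix. For $\chi=-\log$ they are the entropy and the informational variance.

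\begin{theorem}[Theorem \ref{thm:hsp}]\label{thm:4}
There is a measure preserving conjugacy from $(\bar X_A,\mu_P)$ to $(\bar X_B,\mu_Q)$ which carries $G_A^s$ onto $G_B^s$ and $G_A^u$ onto $G_B^u$ if and only if $\Lambda_P=\Lambda_Q$, $\mathsf m_P=\mathsf m_Q$ and $\mathsf v_P=\mathsf v_Q$.
\end{theorem}

Example \ref{ex} shows that Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:4} describe three different equivalence relations.

The proofs of the first three theorems take the theorem of Nicoara and Popa as an input; it is stated as Theorem \ref{thm:NP} below. We also use two of their ideas. Lemma \ref{lem:theta} extends their Lemma 2.1 to Markov chains and nonsingular relations. It keeps their cells, but a triangular map replaces their $\ell$-adic construction. The bracket matching in Lemma \ref{lem:move} is due to Meshalkin \cite{Me}, and its stability under finite changes is their Lemma 2.3. Comparing two Markov chains through a common marker process goes back to \cite{AJR,KS}. For two Parry measures, the conjugacies in Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:4} can also be obtained from the work of Adler and Marcus \cite{AM}.

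Theorem \ref{thm:4} is independent of \cite{NP}. Its proof uses the elimination of loops by which Boyle, Buzzi and G\'omez \cite{BBG} compared unweighted loop shifts. The informational variance appears as an invariant of more restrictive codings in \cite{FP,HP}.

We write $H(\nu)$ for the entropy of a probability vector $\nu$. All such vectors are finite and have positive entries.

\section{Preliminaries}

A \emph{system} $\cS=(X,\mu,T,R)$ consists of a measure preserving automorphism $T$ of a standard probability space and a countable nonsingular equivalence relation $R$ invariant under $T\times T$. An isomorphism of systems is a measure preserving conjugacy which carries one relation onto the other. A product of systems carries the product relation.

A \emph{tiling} $\cT$ is a finite strongly connected directed graph, other than a single cycle, whose edges $e\in E$ have lengths $|e|\in\N$ and weights $\wt(e)>0$. The weights of the edges leaving each vertex must add up to $1$. Lengths of paths are sums and weights of paths are products.

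The weights define a stationary Markov chain of edges, the \emph{tile sequence}. Its suspension under the length function is the \emph{tiling space}. A point of it is a bi-infinite path laid along $\Z$ so that a tile $e$ covers $|e|$ consecutive sites, and the transformation is translation. Its entropy is written $h(\cT)$. The chain $(\bar X_A,\mu_P)$ is a tiling with all lengths $1$, which we denote again by $P$. We only consider points in which every finite path occurs infinitely often in both directions. They form a conull set, and none of them is eventually periodic.

An \emph{edit} replaces a finite subpath $\alpha$ of a point by a path $\alpha'$ with the same end vertices. It keeps the part to the left of $\alpha$ in place and translates the part to the right. Let $[\alpha]\in\Z^E$ count the edges of $\alpha$. The \emph{displacement} $[\alpha']-[\alpha]$ depends only on the two points. It belongs to the group $Z\subset\Z^E$ of circulations, that is, of vectors whose inflow and outflow agree at each vertex. Conversely, every circulation equals $[\alpha']-[\alpha]$ for two loops at any prescribed vertex. To see this, add a large multiple of a loop through all the edges and take an Euler circuit.

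Let $\tau:\Z^E\to\Z\times\R_{>0}$ be the homomorphism with $\tau([e])=(|e|,\wt(e))$. The \emph{type} of an edit is
\[
\tau([\alpha']-[\alpha])=\bigl(|\alpha'|-|\alpha|,\ \wt(\alpha')/\wt(\alpha)\bigr).
\]
We call the first entry the \emph{length} of the edit. The second entry is its Radon--Nikodym derivative, as one checks on cylinder sets.

For a subgroup $L\subset Z$, let $R(L)$ be the relation of edits with displacement in $L$. For a subgroup $\Lambda\subset\tau(Z)$, let $\cE(\cT,\Lambda)$ be the tiling space with the relation of all edits whose type lies in $\Lambda$. \emph{Isomorphisms between tiling spaces with such relations are always required to preserve the lengths of edits.} They then preserve types. Every element of $\Lambda$ is the type of an edit of every point, so $\Lambda$ is an invariant of $\cE(\cT,\Lambda)$.

For the tiling $P$ we have $\tau(Z)=\Lambda_P$. The relation of $\cE(P,\{0\}\times\Delta_P)$ is $G_A^a$. Moreover, $(x,p,q,z)\in G_A^{s,u}\rtimes\Z^2$ if and only if $z$ is obtained from $\bar\sigma_A^q(x)$ by an edit of length $q-p$. Hence condition (ii) of Theorem \ref{thm:2} says that $\cE(P,\Lambda_P)\cong\cE(Q,\Lambda_Q)$.

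A \emph{recoding} is a measure preserving conjugacy of tiling spaces which preserves, in both directions, the relation of all edits and their lengths. It gives isomorphisms of the systems $\cE(\,\cdot\,,\Lambda)$ for every $\Lambda$.

All our recodings arise as follows. A finite automaton reads a path from left to right and outputs new tiles, from which the input can be read off locally. Some finite path \emph{resets} the automaton, in the sense that its state after that path does not depend on the earlier input. The output is then defined at every point, and an edit of the input affects the output only as far as the next reset. In each case the strong Markov property will show that the new tiles form a Markov chain. We keep only the vertices which occur in it. The output is stationary and has the frequencies of this chain, so its law is that of the new tiling space.

We regard a probability vector $\nu$ with at least two entries as a tiling with one vertex and all lengths $1$. Writing $0$ for the trivial group, the relation of $\cE(\nu,0)$ consists of the finite changes of coordinates which preserve the product of the weights. The shift on its von Neumann algebra is the \emph{Connes--St\o rmer Bernoulli shift} of $\nu$. Its entropy is $H(\nu)$ \cite[Theorem 4]{CS}.

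\begin{theorem}[{Nicoara--Popa \cite[Theorem 1.1]{NP}}]\label{thm:NP}
If $H(\nu)=H(\nu')>0$, then $\cE(\nu,0)\cong\cE(\nu',0)$.
\end{theorem}

\section{Displacements and types}

We fix a tiling $\cT$. We will show that the relation $R(L)$ depends, up to isomorphism, only on $\tau(L)$.

\begin{lemma}\label{lem:theta}
Let $L=L_0\oplus\Z v$ be a subgroup of $Z$, where $v\neq0$ has trivial type. There is a measure preserving automorphism $\Theta$ of the tiling space which commutes with translation, carries $R(L)$ onto $R(L_0)$, and preserves the lengths of edits.
\end{lemma}

\begin{proof}
Choose a homomorphism $C:\Z^E\to\mathbb Q$ with $C(L_0)=0$ and $C(v)=1$. Then $C(L)=\Z$ and $L_0=L\cap\ker C$.

\emph{Cells.} Fix a vertex $o$, and regard a path as a sequence of first return loops at $o$, which we call letters. Let $a\ne b$ be letters. Choose loops $W_0,W_1$ at $o$, both beginning and ending with $b$, such that $[W_1]-[W_0]=v$. They have the same length and the same weight. Let $j$ exceed the number of letters in each of them, and put $F=a^jb$.

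Occurrences of $F$ cannot overlap. So every point is cut into blocks $FG$, where $G$ is a word of letters which does not contain $F$. These blocks are independent and distributed according to their weights. No concatenation of $W_0$ and $W_1$ contains $F$. We call a block
\[
F\,W_1^{\,t}\,W_0^{\,4^n-1-t},\qquad n\ge1,\quad 0\le t<4^n,
\]
a \emph{cell} of \emph{level} $n$ with \emph{coordinate} $t$. Distinct pairs $(n,t)$ give distinct blocks. The \emph{skeleton} of a point is what remains when the coordinates of its cells are forgotten. Cells of the same level have the same length and weight. Hence, given the skeleton, the coordinates are independent and uniformly distributed.

\emph{The map.} The \emph{territory} of a cell $\kappa$ of level $n$ is the stretch strictly between $\kappa$ and the nearest cell of level at least $n$ to its left. Let $C_\kappa(x)$ be the value of $C$ on the path which $x$ has there. We let $\Theta x$ have the same skeleton as $x$, and define its coordinates by
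\begin{equation}\label{eq:theta}
t_\kappa(\Theta x)\equiv t_\kappa(x)-\lfloor C_\kappa(\Theta x)\rfloor\pmod{4^n}.
\end{equation}
The cells in the territory of $\kappa$ have level less than $n$, so this is a definition by induction on the level. The same formula recovers $x$ from $\Theta x$. Given the skeleton and all coordinates of lower level, the coordinates of level $n$ are only translated. Therefore $\Theta$ preserves the measure. It clearly commutes with translation.

\emph{The relations.} Consider an edit which takes place in a finite union $I$ of consecutive blocks. Let $\kappa_0$ be the first cell to the right of $I$ whose level exceeds the levels of all cells in $I$, both before and after the edit. Its territory $J$ contains $I$. Let $\kappa_{i+1}$ be the first cell to the right of $\kappa_i$ with a higher level than $\kappa_i$. The territory of $\kappa_{i+1}$ contains $\kappa_i$ and the territory of $\kappa_i$. The territory of any other cell outside $J$ meets neither $J$ nor any $\kappa_i$.

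Suppose first that the edit takes $\Theta x$ to $\Theta z$ and has displacement in $L_0$. Then $C_\kappa(\Theta x)=C_\kappa(\Theta z)$ for every cell $\kappa$ outside $J$. By \eqref{eq:theta}, the points $x$ and $z$ agree outside $J$. Since $\Theta$ changes edge counts only by multiples of $v$, we get $(x,z)\in R(L)$.

Suppose next that the edit takes $x$ to $z$ and has displacement in $L$. Outside $J$, the points $\Theta x$ and $\Theta z$ can differ only in the cells $\kappa_i$. Let $K_i$ be the number of possible coordinates of $\kappa_i$, and put
\[
t_i=t_{\kappa_i}(\Theta x),\qquad t_i'=t_{\kappa_i}(\Theta z),\qquad D_i=C_{\kappa_i}(\Theta z)-C_{\kappa_i}(\Theta x).
\]
The number $D_0$ lies in $C(L)=\Z$. By induction all $D_i$ are integers, and
\[
t_i'\equiv t_i-D_i\pmod{K_i},\qquad D_{i+1}=D_i+t_i'-t_i .
\]
It follows that $|D_i|\le|D_0|+K_0+\dots+K_{i-1}\le|D_0|+K_i/3$.

For almost every $x$ and every choice of $\kappa_0$, we have $0.4K_i\le t_i\le0.6K_i$ for infinitely many $i$. For a large such $i$ we have $0\le t_i-D_i<K_i$, so that $D_{i+1}=0$. From then on $D_l=0$ and $t_l'=t_l$. Thus $\Theta x$ and $\Theta z$ differ by an edit whose displacement lies in $L\cap\ker C=L_0$. The lengths of edits are preserved because $\Theta$ moves no block.
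\end{proof}

\begin{proposition}\label{prop:types}
For every subgroup $L\subset Z$, the tiling space with the relation $R(L)$ is isomorphic to $\cE(\cT,\tau(L))$.
\end{proposition}

\begin{proof}
The group $\tau(L)$ is finitely generated and torsion free. So $L=L_0\oplus(L\cap\ker\tau)$ for some $L_0$. The relation of $\cE(\cT,\tau(L))$ is $R(L')$ with $L'=L_0\oplus(Z\cap\ker\tau)$. Finitely many applications of Lemma \ref{lem:theta} take each of $R(L)$ and $R(L')$ to $R(L_0)$.
\end{proof}

Let $\cB(\nu)$ be the Bernoulli shift of $\nu$ with the relation $R(0)$ of finite permutations of coordinates. By Proposition \ref{prop:types} and Theorem \ref{thm:NP}, its isomorphism class depends only on $t=H(\nu)>0$, and we also write it $\cB(t)$. The relation of $\cB(\nu)\times\cB(\nu')$ has the form $R(L)$ for the vector $\nu\otimes\nu'$, with $\tau(L)$ trivial. Hence
\begin{equation}\label{eq:add}
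\cB(s)\times\cB(t)\cong\cB(s+t).
\end{equation}

\section{Labels and entropy}

Let $\cS=(X,\mu,T,R)$ be an ergodic system. A bounded measurable function $f:X\to\{0,1,2,\dots\}$ with mean $\bar f>0$ is \emph{conserved} if, for $(x,z)\in R$, the differences $f(T^nz)-f(T^nx)$ vanish for all but finitely many $n$ and have sum zero.

Let $\cY=(Y,\mu_Y,T_Y,R_Y)$ be another system. We define $\cS[f,\cY]$ to be the skew product $(x,y)\mapsto(Tx,T_Y^{f(x)}y)$, where $(x,y)$ and $(z,y')$ are related if
\[
(x,z)\in R\quad\text{and}\quad(T_Y^ky,y')\in R_Y,\qquad k=\sum_{n<0}\bigl(f(T^nz)-f(T^nx)\bigr).
\]
An isomorphism $\cY\cong\cY'$ gives an isomorphism $\cS[f,\cY]\cong\cS[f,\cY']$ \emph{over} $\cS$, that is, one which fixes the first coordinate.

The system $\cS[f,\cB(\nu)]$ is ergodic and has a simple description. There are $f(T^nx)$ ordered \emph{places} at the site $n$, and the places carry independent labels with law $\nu$. Two points are related if their base points are related, their labels agree outside a finite interval, and each label occurs equally often in that interval for both points.

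\begin{lemma}\label{lem:move}
If $f$ and $g$ are conserved and $\bar f=\bar g$, then $\cS[f,\cB(\nu)]\cong\cS[g,\cB(\nu)]$ over $\cS$.
\end{lemma}

\begin{proof}
At the site $n$ write $f(T^nx)$ opening brackets followed by $g(T^nx)$ closing brackets, and match brackets in the usual way. By stationarity, the matched brackets of the two kinds have the same density. Hence so have the unmatched ones. An unmatched opening bracket cannot precede an unmatched closing bracket, so by ergodicity almost surely all brackets are matched. Moving each label from an opening bracket to its partner is a measure preserving conjugacy.

Let $(x,z)\in R$. The two bracket sequences agree outside a finite interval and have the same excess on it, so their height functions agree outside it. A matched pair can change only if it has an end in the interval, or crosses the interval at one of the finitely many heights taken there. At most one pair crosses at each height. So only finitely many pairs change, and the description above shows that the relations correspond.
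\end{proof}

\begin{lemma}\label{lem:absorb}
If $f$ and $g$ are conserved and $s,t>0$, then
\[
\cS[g,\cB(t)][f,\cB(s)]\cong\cS[g,\cB(t+s\bar f/\bar g)]\quad\text{over }\cS .
\]
\end{lemma}

\begin{proof}
Take $\nu$ with $H(\nu)=s$. Choose $K\in\N$ so large that $\epsilon=\bar f/(K\bar g)$ satisfies $\epsilon<1$ and $t_0=H(\epsilon,1-\epsilon)<t$. By \eqref{eq:add} we may replace $\cB(t)$ by the product of $\cB(t-t_0)$ and the Bernoulli system of the vector $(\epsilon,1-\epsilon)$. Call a place of $g$ \emph{open} if it carries the letter of weight $\epsilon$.

Let $f'$ be $K$ times the number of open places at the site $0$. This function is conserved and has mean $\bar f$. By Lemma \ref{lem:move} we may move the $\nu$-labels to the places of $f'$. Now each place of $g$, independently, either is not open or carries a word of $K$ labels. These data form a Bernoulli shift along the places of $g$, with entropy $t_0+\epsilon Ks=t_0+s\bar f/\bar g$.

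The relation of this Bernoulli shift is $R(L)$, where $L$ consists of the displacements which conserve the number of places that are not open and the total number of each label. As $\tau(L)$ is trivial, this system is $\cB(t_0+s\bar f/\bar g)$ by Proposition \ref{prop:types}. We recombine it with $\cB(t-t_0)$ by \eqref{eq:add}.
\end{proof}

A \emph{slotted tiling} is a tiling with a distinguished family of parallel edges $s_0,\dots,s_m$, called \emph{slots}. Its \emph{slot group} is generated by the types $\tau([s_k]-[s_0])$. A \emph{labelling} of a slotted tiling replaces each edge $e$ by parallel edges $(e,b)$ of length $|e|$ and weight $\wt(e)\nu_e(b)$. Here $\nu_e$ is a probability vector, possibly with one entry, and it must be the same for all slots.

\begin{proposition}\label{prop:label}
Let $\cT$ be a slotted tiling with slot group $\Lambda$. If $\cT_1$ and $\cT_2$ are labellings of $\cT$ with $h(\cT_1)=h(\cT_2)$, then $\cE(\cT_1,\Lambda)\cong\cE(\cT_2,\Lambda)$.
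\end{proposition}

\begin{proof}
For $\cT_i$, let $L_i$ consist of the circulations which vanish on all $(e,b)$ with $e$ not a slot, and whose entries at $(s_0,b),\dots,(s_m,b)$ have sum zero for each $b$. Then $\tau(L_i)=\Lambda$. By Proposition \ref{prop:types} it suffices to compare $R(L_1)$ and $R(L_2)$.

These edits preserve the number of tiles, so we may first work with tile sequences. Let $\cS$ be the tile sequence of $\cT$, with the relation of those finite changes which conserve the count of each edge other than a slot. The indicator functions of these edges and the indicator function of the set of slots are conserved. Call them $f_1,\dots,f_l$. The tile sequence of a labelling, with its relation, is
\[
\cS[f_1,\cB(\nu_1)]\cdots[f_l,\cB(\nu_l)],
\]
where vectors with one entry are omitted and the order is immaterial. By Abramov's formula, $t=\sum_j\bar f_jH(\nu_j)$ is the same for $\cT_1$ and $\cT_2$. We may assume $t>0$.

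If $H(\nu_j)>0$, Lemma \ref{lem:absorb} shows that the system is isomorphic over $\cS$ to $\cS[f_j,\cB(t/\bar f_j)]$. This does not depend on $j$, since the same lemma gives
\[
\cS[f_j,\cB(t/\bar f_j)]\cong\cS[f_j,\cB(t/2\bar f_j)][f_k,\cB(t/2\bar f_k)]\cong\cS[f_k,\cB(t/\bar f_k)].
\]
Thus the two labelled tile sequences are isomorphic over $\cS$.

Such an isomorphism changes labels only. It leaves every tile in its place, and so it defines a measure preserving conjugacy of the tiling spaces. Two points are in $R(L_i)$ exactly when their tiles occupy the same sites far to the left and their labelled tile sequences, indexed so as to agree there, are related. Hence the conjugacy carries $R(L_1)$ onto $R(L_2)$ and preserves the lengths of edits.
\end{proof}

\section{Asymptotic conjugacy and entropy}

Fix a subgroup $\Lambda\subset\Lambda_P$ and generators $\lambda_k=(n_k,w_k)$, $1\le k\le m$, with $n_k\ge0$. Put $\lambda_0=(n_0,w_0)=(0,1)$. By \emph{standard slots} we mean parallel edges $s_0,\dots,s_m$ with
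\[
|s_k|=1+n_k,\qquad\wt(s_k)=\frac{w_k}{w_0+\dots+w_m}.
\]
They are the only edges leaving their initial vertex, and their slot group is $\Lambda$.

\begin{lemma}\label{lem:slots}
The tiling $P$ can be recoded as a labelling of a tiling $\cT$ with standard slots such that $h(\cT)<h(P)$.
\end{lemma}

\begin{proof}
Choose a vertex $o$ with two outgoing edges $e_1\ne e_2$. Let $a$ and $b$ be first return loops at $o$ beginning with $e_1$ and $e_2$, respectively. Write $\lambda_k=\tau([\alpha_k']-[\alpha_k])$ with loops $\alpha_k,\alpha_k'$ at $o$. Put $\beta_0=\alpha_1\cdots\alpha_m$, and let $\beta_k$ be the same product with $\alpha_k'$ in place of $\alpha_k$. Define
\[
W_{k,i}=a\,b^{2k+i}\,a\,b^{2m+1-2k-i}\,\beta_k,\qquad 0\le k\le m,\quad i\in\{0,1\}.
\]
None of these loops is a prefix of another, and $\tau([W_{k,i}]-[W_{0,0}])=\lambda_k$. Let $\ell$ be their greatest length.

We cut a path into pieces from left to right. If the next edge is not $e_1$, it forms a piece by itself. If it is $e_1$, we read until some $W_{k,i}$ is completed or until $\ell$ edges have been read. The path $b^\ell$ does not contain $e_1$, so its end is always a cut and it resets this procedure. The pieces form a Markov chain.

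Given that a piece is one of the $W_{k,i}$, the indices $i$ and $k$ are independent. The index $i$ is uniform, and $k$ has probability $\wt(s_k)$. We write such a piece as two tiles. The first goes from $o$ to a new vertex $*$, has length $|W_{0,0}|-1$ and carries the label $i$. The second is the slot $s_k$ from $*$ to $o$. Forgetting $i$ gives $\cT$ and lowers the entropy.
\end{proof}

We now introduce a model which does not depend on $P$. For $N\ge4$, let $\cN_N$ be the slotted tiling with two vertices $\bullet$ and $\star$ and the following edges.
\begin{itemize}
\item For each word $\omega=0^{r-1}1$ with $1\le r\le N$, a loop at $\bullet$ of length $r$ and weight $p_\omega=(1-1/N)^{r-1}/N$.
\item For $\omega=0^N$, a loop at $\bullet$ of length $N$ and weight $p_\omega=(1-1/N)^N-1/N$.
\item An edge from $\bullet$ to $\star$ of length $N$ and weight $1/N$.
\item The standard slots from $\star$ to $\bullet$.
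\end{itemize}

\begin{lemma}\label{lem:model}
For every sufficiently large $N$ there is a labelling $\cN'$ of $\cN_N$ such that $h(\cN')=h(P)$ and $\cE(P,\Lambda)\cong\cE(\cN',\Lambda)$.
\end{lemma}

\begin{proof}
Let $\cT$ be as in Lemma \ref{lem:slots}, with slots from $*$ to $o$, and let $r_*$ be the greatest length of its edges. Subdivide each edge into \emph{steps} of length $1$. This gives a Markov chain with a vertex set $V$ and a transition matrix $P_1$. It is a factor of a mixing process, so $P_1^N(i,*)$ has a positive limit as $N\to\infty$. Hence
\[
q_i=\frac{1}{N\,(1-1/N)^N\,P_1^N(i,*)},\qquad i\in V,
\]
tends to $0$.

\emph{Step 1: seeds.} A \emph{seed} consists of independent bits $u$ and $a(i)$, $i\in V$, together with an independent spare label. The bit $u$ equals $1$ with probability $1/N$, and $a(i)$ equals $1$ with probability $q_i$. Label every edge of $\cT$ with $r_*$ independent seeds, and call the result $\cT'$.

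Without the spare labels, the entropy of $\cT'$ tends to $h(\cT)<h(P)$ as $N\to\infty$. So for large $N$ we can choose the law of the spare labels so that $h(\cT')=h(P)$. Lemma \ref{lem:slots} and Proposition \ref{prop:label} give
\begin{equation}\label{eq:step1}
\cE(P,\Lambda)\cong\cE(\cT',\Lambda).
\end{equation}

\emph{Step 2: new cuts.} We recode $\cT'$ by an automaton which remembers the vertex $i\in V$ at its last cut and the number of steps since then. On entering a tile $e$ of $\cT$, it assigns the first $|e|$ seeds of that tile to its steps and stores the unused seeds with the first step. It cuts after each step whose seed has $u=1$, and also after the $N$th step since the last cut.

There is one exception. Suppose that the automaton cuts after $N$ steps which all have $u=0$, that it is then at the vertex $*$, and that the last seed has $a(i)=1$. We then say that it is at a new vertex $\star$. In this case the following slot is output as a single tile, with all its seeds unused, and it ends with a cut at $o$.

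A tile other than a slot whose first seed has $u=1$ resets the automaton. The seeds which have not yet been assigned to a step are independent of everything output so far. So by the strong Markov property, the stretches between consecutive cuts, with their seeds, are the tiles of a tiling $\cU'$. Thus
\begin{equation}\label{eq:step2}
\cE(\cT',\Lambda)\cong\cE(\cU',\Lambda).
\end{equation}

From a tile of $\cU'$ leaving $\star$, keep only the slot $s_k$. From any other tile, keep only its end vertices and its word $\omega$ of bits $u$. This gives a tiling $\cU$ with standard slots from $\star$ to $o$, and $\cU'$ is a labelling of $\cU$.

Let $V'\subset V$ be the set of vertices of $\cU$ other than $\star$. For $i\in V'$, the edge from $i$ to $\star$ has length $N$ and weight
\[
(1-1/N)^N\,P_1^N(i,*)\,q_i=1/N .
\]
The other edges leaving $i$ with a given word $\omega$ therefore have total weight $p_\omega$, whatever $i$ is. So the edge from $i$ to $j\in V'$ with word $\omega$ has weight $p_\omega K_\omega(i,j)$, for a stochastic matrix $K_\omega$ on $V'$.

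\emph{Step 3: random maps.} Label the loop $\omega$ of $\cN_N$ by a random map $g:V'\to V'$ whose values $g(i)$ are independent with laws $K_\omega(i,\cdot)$. At least half of the tiles start at $\bullet$, and each of these has length at least $N/2$ with probability at least $1/2$. The mean tile length is thus at least $N/8$, and the entropy of this labelling is at most
\[
\frac8N\log\bigl((N+1)|V|^{|V|}+m+2\bigr).
\]
For large $N$ this is less than $h(P)$. We add a label to the edge from $\bullet$ to $\star$ which brings the entropy up to $h(P)$, and call the result $\cN'$.

Now recode $\cN'$ by keeping track of a vertex of $\cU$. After a slot this vertex is $o$, and a loop with label $g$ takes it from $i$ to $g(i)$. Every slot resets this automaton. The resulting tiling is a labelling of $\cU$, since the loops $\omega$ with $g(i)=j$ have total weight $p_\omega K_\omega(i,j)$. It has the same entropy $h(P)$ as $\cU'$. Proposition \ref{prop:label} therefore gives $\cE(\cU',\Lambda)\cong\cE(\cN',\Lambda)$. With \eqref{eq:step1} and \eqref{eq:step2}, this proves the lemma.
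\end{proof}

This yields the general classification theorem.

\begin{theorem}\label{thm:main}
Let $\Lambda\subset\Lambda_P$ and $\Lambda'\subset\Lambda_Q$ be subgroups. Then $\cE(P,\Lambda)\cong\cE(Q,\Lambda')$ if and only if $h(P)=h(Q)$ and $\Lambda=\Lambda'$.
\end{theorem}

\begin{proof}
The entropy and the group of types are invariants. Conversely, suppose that they agree. Apply Lemma \ref{lem:model} to $P$ and to $Q$, with the same generators $\lambda_k$ and the same $N$. We obtain two labellings of $\cN_N$ with equal entropy, and Proposition \ref{prop:label} applies to them.
\end{proof}

\section{Conjugacy and von Neumann algebras}

The algebras $M_P$ and $\widetilde M_P$ are the von Neumann algebras of the nonsingular relations underlying $G_A^a$ and $G_A^{s,u}\rtimes\Z^2$, in the sense of Feldman and Moore \cite{FM}. Let $\varphi_P$ be the faithful normal state defined on them by $\mu_P$. Its GNS space is the $L^2$-space of the relation, and its modular operator is multiplication by the Radon--Nikodym derivative. This derivative takes only countably many values. So the centralizer of $\varphi_P$ in $M_P$ is the von Neumann algebra of $\cE(P,0)$.

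\begin{lemma}\label{lem:state}
The state $\varphi_P$ is the only $\theta_P$-invariant normal state on $M_P$.
\end{lemma}

\begin{proof}
On the GNS space $L^2(G_A^a)$, the automorphism $\theta_P$ is implemented by $\bar\sigma_A\times\bar\sigma_A$. Off the diagonal there is no nonzero invariant vector, because the pairs whose first differing coordinate is $0$ form a fundamental domain. On the diagonal the only invariant vectors are the constants. By the mean ergodic theorem, the averages $\frac1n\sum_{k<n}\theta_P^k(a)$ converge to $\varphi_P(a)1$ on the separating GNS vector. Being bounded, they converge strongly. Any invariant normal state therefore equals $\varphi_P$.
\end{proof}

\begin{proposition}\label{prop:bernoulli}
The restriction of $\theta_P$ to the centralizer of $\varphi_P$ is conjugate to a Connes--St\o rmer Bernoulli shift of entropy $h(P)$, by an isomorphism which preserves the Cartan subalgebras.
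\end{proposition}

\begin{proof}
Take $\nu$ with $H(\nu)=h(P)$. Its Bernoulli shift is a mixing Markov chain, so Theorem \ref{thm:main} gives $\cE(P,0)\cong\cE(\nu,0)$.
\end{proof}

\begin{theorem}\label{thm:vN}
The four conditions of Theorem \ref{thm:1} are equivalent, and so are the four conditions of Theorem \ref{thm:2}.
\end{theorem}

\begin{proof}
The implications (i) $\Longrightarrow$ (ii) are Theorem \ref{thm:main}, for the groups $\{0\}\times\Delta_P$ and $\Lambda_P$, respectively. The implications (ii) $\Longrightarrow$ (iii) follow from the functoriality of the Feldman--Moore construction. The implications (iii) $\Longrightarrow$ (iv) are trivial.

Assume (iv) of Theorem \ref{thm:1}. By Lemma \ref{lem:state} we have $\varphi_Q\circ\Phi=\varphi_P$. So the two modular operators have the same eigenvalues, which means that $\Delta_P=\Delta_Q$. Moreover, $\Phi$ conjugates the restrictions of $\theta_P$ and $\theta_Q$ to the centralizers. By Proposition \ref{prop:bernoulli}, their Connes--St\o rmer entropies are $h(P)$ and $h(Q)$. Hence $h(P)=h(Q)$.

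Assume (iv) of Theorem \ref{thm:2}. On the fixed point algebras of the torus actions, $\Phi$ is a conjugacy from $\theta_P$ to $\theta_Q$. So $h(P)=h(Q)$, and $\Phi$ preserves the states on these algebras. The states on $\widetilde M_P$ and $\widetilde M_Q$ are invariant under the torus actions, so $\Phi$ preserves them as well. It therefore preserves the joint eigenvalues of the torus action and the modular operator. These are the triples $(p,q,w)$ with $(q-p,w)\in\Lambda_P$. Hence $\Lambda_P=\Lambda_Q$.
\end{proof}

Let $(X,\phi)$ be a mixing Smale space with more than one point. Its measure of maximal entropy $\mu$ has full support and is invariant under the asymptotic relation \cite{Pu}. We use the following properties of Markov partitions \cite{Bo}, \cite[Chapter 7]{Ru1}. For every $\epsilon>0$ there are an aperiodic matrix $A$ and a factor map $\pi:\bar X_A\to X$ such that
\begin{itemize}
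\item $\pi$ takes the Parry measure to $\mu$,
\item almost every point of $X$ has exactly one preimage,
\item $d(\pi(x),\pi(y))<\epsilon$ whenever $x_0=y_0$.
\end{itemize}
We take $2\epsilon$ to be an expansive constant for $\phi$.

\begin{lemma}\label{lem:smale}
On a conull set, $\pi$ carries $G_A^s$ and $G_A^u$ onto the stable and unstable relations of $(X,\phi)$.
\end{lemma}

\begin{proof}
We treat the stable relations. Uniform continuity gives one inclusion. For the other, fix a point of $X$ with only one preimage. By compactness it has a neighbourhood $O$ such that all points of $\pi^{-1}(O)$ have the same zeroth symbol. Let $O'$ be a neighbourhood of that point whose closure lies in the interior of $O$.

Suppose that $\pi(x)$ and $\pi(y)$ are stably equivalent, that $\pi(y)$ has only one preimage, and that the forward orbit of $\pi(x)$ visits $O'$ infinitely often. The last two conditions hold almost everywhere. There is then a time $n$ with $x_n=y_n$ such that $d(\phi^k\pi(x),\phi^k\pi(y))<\epsilon$ for all $k\ge n$. Let $z$ agree with $y$ up to time $n$ and with $x$ from time $n$ on. The orbits of $\pi(z)$ and $\pi(y)$ stay within $2\epsilon$ of each other, so $\pi(z)=\pi(y)$. Hence $z=y$, and $(x,y)\in G_A^s$.
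\end{proof}

\begin{theorem}\label{thm:smale}
The automorphism induced by $\phi$ on the von Neumann algebra of its asymptotic relation and $\mu$ is conjugate to a Connes--St\o rmer Bernoulli shift of entropy $h_{\mathrm{top}}(\phi)$, by an isomorphism which preserves the Cartan subalgebras.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:smale}, this automorphism is conjugate to $\theta_P$, where $P$ is the Parry chain of $A$, and the Cartan subalgebras correspond. All closed paths of a given length have the same weight for $P$. So $\varphi_P$ is a trace on $M_P$, and Proposition \ref{prop:bernoulli} applies to all of $M_P$.
\end{proof}

\section{Stable and unstable relations}

We call a measure preserving conjugacy \emph{hyperbolic structure preserving} if, on a conull set, it carries $G_A^s$ onto $G_B^s$ and $G_A^u$ onto $G_B^u$. We first show that the invariants in Theorem \ref{thm:4} are preserved.

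\begin{lemma}\label{lem:nec}
If there is a hyperbolic structure preserving conjugacy $\psi$ from $(\bar X_A,\mu_P)$ to $(\bar X_B,\mu_Q)$, then $\Lambda_P=\Lambda_Q$, $\mathsf m_P=\mathsf m_Q$ and $\mathsf v_P=\mathsf v_Q$.
\end{lemma}

\begin{proof}
The map $\psi$ carries edits to edits of the same length, so it preserves their types. Thus $\Lambda_P=\Lambda_Q$.

Let $X_0$ be an invariant conull set on which $\psi$ preserves both relations. By Fubini's theorem we can choose a right infinite path from each vertex with the following property. For almost every $x$, the point $x^\flat$ obtained by replacing $x_0x_1\cdots$ with the chosen path from $x_0$ lies in $X_0$. Then $\psi(x)$ and $\psi(x^\flat)$ agree on $(-\infty,-K^-(x)]$, for a finite measurable function $K^-$. So if two points of a suitable conull set agree on $(-\infty,0]$ and both have $K^-\le K$, their images agree on $(-\infty,-K]$. In the same way we obtain a function $K^+$ for points which agree on $[0,\infty)$.

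Choose $l$ with $A^l>0$, and a path of length $l$ for each ordered pair of vertices. Let $\rho_n(x)$ be the edit of $x$ which replaces $x_0\cdots x_n$ by the chosen path from $x_0$ to $x_n$. The image of $\mu_P$ under $\rho_n$ is at most a constant multiple of $\mu_P$, uniformly in $n$. Apply the previous paragraph to the pairs $(x,\rho_n(x))$ and $(\bar\sigma_A^n(x),\bar\sigma_A^l\rho_n(x))$. For each $\epsilon>0$ we find $K$, independent of $n$, such that the following holds with probability at least $1-\epsilon$: the point $\psi(\rho_n(x))$ is obtained from $y=\psi(x)$ by replacing $y_{-K}\cdots y_{n+K}$ with a path of length $l+2K$.

The two edits have the same type. So with probability at least $1-\epsilon$, the ratio
\[
\wt_P(x_0\cdots x_n)\big/\wt_Q(y_0\cdots y_n)
\]
lies in a finite set which does not depend on $n$. For every $\chi$, the difference between the ergodic sums of $\chi(P(x_0,x_1))$ and of $\chi(Q(y_0,y_1))$ is therefore bounded in probability. The ergodic theorem and the central limit theorem give $\mathsf m_P(\chi)=\mathsf m_Q(\chi)$ and $\mathsf v_P(\chi)=\mathsf v_Q(\chi)$.
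\end{proof}

For the converse, fix a vertex $o$ in each graph. For $v=(n,w)$, let $O_P(v)$ be the number of periodic orbits of $\bar\sigma_A$ which visit $o$ and have least period $n$ and weight $w$.

\begin{lemma}\label{lem:sum}
If $\Lambda_P=\Lambda_Q$, $\mathsf m_P=\mathsf m_Q$ and $\mathsf v_P=\mathsf v_Q$, then
\begin{equation}\label{eq:sum}
\sum_{v=(n,w)}|O_P(v)-O_Q(v)|\,w<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Choose $c\in c_P\Delta_P$ and a basis $\delta_1,\dots,\delta_d$ of $\Delta_P$. The group of circulations is a direct summand of $\Z^E$. So in each graph we can give the edges labels $\xi(e)\in\Z^d$ such that every closed path $\alpha$ has weight $c^{|\alpha|}\prod_k\delta_k^{\xi_k(\alpha)}$, where $\xi(\alpha)$ is the sum of its labels. The vectors $(|\alpha|,\xi(\alpha))$ generate $\Z^{d+1}$.

Given $s\in\R^d$, choose $\chi$ with $\chi(\delta_k)=s_k$. Then $\chi(\wt(e))$ is cohomologous to $\chi(c)+s\cdot\xi(e)$. Hence $\xi$ has the same mean $\bar\xi$ and the same asymptotic covariance form $\Sigma$ for $P$ and for $Q$. The form $\Sigma$ is positive definite, since $s\cdot\xi$ is not cohomologous to a constant when $s\ne0$.

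For $k\in\Z^d$, let $t_n^P(k)$ be the total weight of the closed paths of length $n$ with label sum $k$. The Fourier transform of $t_n^P$ is $\Tr(P_s^n)$, where
\[
P_s(i,j)=P(i,j)\exp(\sqrt{-1}\,s\cdot\xi(i,j)),\qquad s\in[-\pi,\pi]^d .
\]
For $s\ne0$ the spectral radius of $P_s$ is less than $1$, by Wielandt's theorem and the fact that the vectors $(|\alpha|,\xi(\alpha))$ generate $\Z^{d+1}$. Near $s=0$ the leading eigenvalue is simple and equals
\[
\exp\bigl(\sqrt{-1}\,s\cdot\bar\xi-\tfrac12\Sigma(s)+O(|s|^3)\bigr)
\]
(see \cite[Chapter 4]{PP}). The same holds for $Q$. So there are $C>0$ and $\rho<1$ with
\[
|\Tr(P_s^n)-\Tr(Q_s^n)|\le C\bigl(n|s|^3\exp(-n|s|^2/C)+\rho^n\bigr).
\]
Parseval's identity gives $\|t_n^P-t_n^Q\|_2=O(n^{-1/2-d/4})$.

Put $\eta=1/(d+4)$, and consider the ball of radius $n^{1/2+\eta}$ about $n\bar\xi$. By the Cauchy--Schwarz inequality, the sum of $|t_n^P-t_n^Q|$ over this ball is $O(n^{-1/2+d\eta/2})=O(n^{-2\eta})$. The measures $t_n^P$ and $t_n^Q$ are bounded by a constant times the laws of the label sums of the stationary chains. So by Chebyshev's inequality their mass outside the ball is also $O(n^{-2\eta})$. Hence $\|t_n^P-t_n^Q\|_1=O(n^{-2\eta})$.

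The closed paths of length $n$ which avoid $o$ have exponentially small total weight. So have those which are proper powers, because there is $\kappa<1$ with $\wt(\alpha)\le\kappa^{|\alpha|}$ for all closed paths $\alpha$. Each of the orbits that we count gives $n$ of the remaining closed paths. The terms of \eqref{eq:sum} with a given $n$ therefore add up to $O(n^{-1-2\eta})$.
\end{proof}

\begin{lemma}\label{lem:elim}
If \eqref{eq:sum} holds, then there is a hyperbolic structure preserving conjugacy from $(\bar X_A,\mu_P)$ to $(\bar X_B,\mu_Q)$.
\end{lemma}

\begin{proof}
\emph{Elimination.} Let $\cA_0$ be the set of first return loops at $o$ in the graph of $P$. We call its elements letters. Let $f$ be the formal sum of the symbols $[v]$ over the types $v=(n,w)$ of the letters, where $[v][v']$ is the symbol of the product type. Periodic orbits through $o$ correspond to primitive cyclic words in the letters. This gives the usual product formula
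\[
1-f=\prod_v(1-[v])^{O_P(v)} .
\]
To \emph{eliminate} a letter $a$ from an alphabet $\cA$ is to replace $\cA$ by
\[
\{ba^j\mid b\in\cA,\ b\ne a,\ j\ge0\}.
\]
If $a$ has type $v$, this divides $1-f$ by $1-[v]$. It thus lowers the exponent at $v$ by one. All the letters which it creates are longer than $a$.

We go through the types in order of increasing length, working with the alphabets of $P$ and $Q$ together. When we reach $v$, the exponents of the two products agree at all shorter types. So the numbers of letters of type $v$ in the two alphabets differ by $O_P(v)-O_Q(v)$. We eliminate the excess letters from the alphabet which has more. After this, the exponents at $v$ and the numbers of letters of type $v$ agree.

For $P$ this gives alphabets $\cA_0,\cA_1,\dots$, where $\cA_k$ comes from $\cA_{k-1}$ by eliminating a letter $a_k$. The sequence may be finite. By \eqref{eq:sum} we have $\sum_k\wt(a_k)<\infty$, and each $\wt(a_k)$ is less than $1$. Let $\cA_\infty$ be the set of letters which eventually belong to every $\cA_k$. By construction there is a type preserving bijection from $\cA_\infty$ onto the corresponding alphabet for $Q$.

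\emph{Cuts.} Let $D_0(x)=\{n\mid x_n=o\}$. Obtain $D_k(x)$ from $D_{k-1}(x)$ by deleting the starting times of the letters $a_k$, and put $D_\infty(x)=\bigcap_kD_k(x)$. Induction on $k$ gives the following two facts, which pass to $k=\infty$.
\begin{enumerate}
\item The event $n\in D_k(x)$ depends only on $x_nx_{n+1}\cdots$.
\item Suppose that $n\in D_k(x)$ and $n'<n$. Then $n'\in D_k(x)$ if and only if $x_{n'}\cdots x_n$ is a product of letters of $\cA_k$. In that case $D_k(x)\cap[n',n]$ gives the factorization.
\end{enumerate}
Put $\rho_k=\mu_P(0\in D_k)$. Consider the event that $0\in D_k(x)$ and the next letters are $b_1,\dots,b_j\in\cA_k$. By (i), (ii) and the Markov property, it has probability $\rho_k\wt(b_1)\cdots\wt(b_j)$. In particular $\rho_k=(1-\wt(a_k))\rho_{k-1}$, so that $\rho_\infty>0$.

Thus $D_\infty(x)$ is almost surely unbounded in both directions. It cuts $x$ into independent letters of $\cA_\infty$, distributed according to their weights. The same is true for $Q$. Replacing each letter by its image under the bijection of alphabets defines a measure preserving conjugacy $\psi$.

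\emph{The relations.} If $(x,z)\in G_A^s$, then by (i) the sets $D_\infty(x)$ and $D_\infty(z)$ agree far to the right. Hence $(\psi(x),\psi(z))\in G_B^s$.

For the unstable relation, approximate the event $0\in D_\infty$ within $\rho_\infty/4$ by an event $F$ which depends on finitely many coordinates. We restrict to points for which the ergodic theorem, in the negative direction, holds for the event $0\in D_\infty$ and for its symmetric difference with $F$. Let $(x,z)\in G_A^u$ be two such points. Far to the left they visit $F$ at the same times. So there $D_\infty(x)$ has density $\rho_\infty$, while its symmetric difference with $D_\infty(z)$ has upper density at most $\rho_\infty/2$. The two points therefore have a common cut to the left of all the coordinates where they differ. By (ii) all their earlier cuts agree, and $(\psi(x),\psi(z))\in G_B^u$. The same arguments apply to $\psi^{-1}$.
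\end{proof}

Lemmas \ref{lem:nec}, \ref{lem:sum} and \ref{lem:elim} together prove the following theorem.

\begin{theorem}\label{thm:hsp}
There is a hyperbolic structure preserving conjugacy from $(\bar X_A,\mu_P)$ to $(\bar X_B,\mu_Q)$ if and only if $\Lambda_P=\Lambda_Q$, $\mathsf m_P=\mathsf m_Q$ and $\mathsf v_P=\mathsf v_Q$.
\end{theorem}

\begin{example}\label{ex}
Consider the following probability vectors. The column headed $2^{-k}$ gives the number of entries equal to $2^{-k}$. The last two columns give the mean and the variance of the exponent $k$.
\[
\begin{array}{c|cccccc|cc}
&2^{-2}&2^{-3}&2^{-4}&2^{-5}&2^{-6}&2^{-7}&\text{mean}&\text{variance}\\ \hline
\nu_1&0&4&0&16&0&0&4&1\\
\nu_2&1&0&8&0&16&0&4&2\\
\nu_3&0&5&0&8&0&16&4&2\\
\nu_4&1&3&0&12&0&0&7/2&3/2\\
\nu_5&1&2&6&0&8&0&7/2&3/2
\end{array}
\]
The first three vectors have entropy $4\log2$ and $\Delta=4^{\Z}$, so their automorphisms $\theta$ are conjugate. The coset $c\Delta$ is $2\cdot4^{\Z}$ for $\nu_1$ and $\nu_3$, and $4^{\Z}$ for $\nu_2$. So $\nu_1$ and $\nu_2$ satisfy the conditions of Theorem \ref{thm:1} but not those of Theorem \ref{thm:2}. The vectors $\nu_1$ and $\nu_3$ satisfy the conditions of Theorem \ref{thm:2}, but their variances rule out a hyperbolic structure preserving conjugacy.

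Both $\nu_4$ and $\nu_5$ have $\Lambda=\Z\times2^{\Z}$, so there is such a conjugacy between them. They are not rearrangements of each other, so by Schmidt's theorem \cite{Sc1} they admit no finitary isomorphism with finite expected code lengths. Their $\beta$-functions $t\mapsto\sum_b\nu(b)^t$ also differ. The $\beta$-function is an invariant of finitary hyperbolic structure preserving isomorphisms \cite{Sc3}, and this example shows that finitariness cannot be dropped from that result.
\end{example}

\end{document}
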